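\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\FF}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\free}[1]{\FF(\!\langle #1\rangle\!)}
\newcommand{\ser}[1]{\FF(\!(#1)\!)}

\title[Rational invariants of nonlinear actions]{Noncommutative rational functions invariant under nonlinear group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

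\begin{document}

\begin{abstract}
We solve Noether's problem in free skew fields for two classes of nonlinear actions, over every infinite field. A finite group $G$ of iterated linear fractional transformations in $d$ variables has a free skew field of invariants, with $|G|(d-1)+1$ explicit generators. This covers all finite projective groups and all finite groups of automorphisms of the free algebra in two variables. Next, every group of automorphisms of the group algebra of a free group, finite or not, has a free skew field of invariants. Finally, the invariants of an arbitrary finite group of automorphisms need at least $|G|(d-1)+1$ generators, and they are free exactly when this many suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Noether's problem asks whether the invariants of a finite group acting on a rational function field again form a rational function field. It is traditionally posed for linear actions, for projective actions, and for multiplicative actions, which send monomials to scalar multiples of monomials. The answer is positive for triangular linear groups \cite{Miy71}. In general it is negative, even over $\mathbb C$, both for linear and for multiplicative actions \cite{Sal84,Sal87}.

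This paper concerns the same problem in freely noncommuting variables. Fix a field $\FF$; all algebras, tensor products and homomorphisms are over $\FF$. The {\bf free skew field}
\[
M=\free{x_1,\dots,x_d}
\]
of {\bf rank} $d\ge1$ is the universal skew field of fractions of the free algebra $\FF\langle x_1,\dots,x_d\rangle$. Its elements are the noncommutative rational functions. A family of elements {\bf freely generates} a skew field $K$ if it is the image of the variables under an isomorphism from a free skew field onto $K$. For a group $G$ of automorphisms of $M$, the question is whether the skew field of invariants $M^G$ is free.

Klep, Pascoe, Podlogar and Vol\v ci\v c \cite{KPPV20} studied linear actions over algebraically closed fields of characteristic $0$. They proved that $M^G$ is finitely generated for finite solvable $G$. They also proved that it is free of rank $|G|(d-1)+1$ for abelian groups and for a class of representations of solvable groups, and conjectured freeness for all finite groups. Derksen and Vol\v ci\v c \cite{DV25} established this for all finite linear groups of order invertible in $\FF$. For arbitrary finite groups of automorphisms they showed that $|G|^2(d-1)+|G|$ generators suffice, and they found a nonlinear involution of $\free{x,y}$ whose invariants are not free. Some hypothesis on the action is therefore necessary. On the positive side, Podlogar \cite{Pod23} showed that over $\mathbb C$ a periodic automorphism of a free group becomes diagonal in suitable free generators of $M$, which reduces such cyclic actions to the linear case.

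We prove freeness for large classes of actions that cannot, in general, be reduced to the linear case. For instance, the automorphisms
\[
(x,y)\mapsto(\zeta x,\zeta^2y),\qquad (x,y)\mapsto(yx^{-1},x^{-1}),
\]
where $\zeta$ is a primitive cube root of unity, generate a group $\Z_3\times\Z_3$. No change of generators makes this action linear or affine, even after adjoining more variables (Example \ref{ex:heis}). Its invariants nevertheless form a free skew field of rank $10$.

\subsection{Main results}

The following class of groups is modelled on the de Jonqui\`eres transformations of birational geometry.

\begin{definition}\label{d:dj}
Arrange $x_1,\dots,x_d$ into rectangular matrices, called {\bf blocks}, using each variable once. Distribute the blocks among nonempty {\bf layers} $1,\dots,r$. Let $M_s$ be the skew subfield generated by the variables in the first $s$ layers, with $M_0=\FF$. A group $G\subseteq\Aut M$ is a {\bf de Jonqui\`eres group} if, for every $g\in G$ and every $a\times b$ block $Y$ in layer $s$, there is an $a\times b$ block $Y'$ in layer $s$ such that
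\begin{equation}\label{e:dj}
g(Y)=(AY'+B)(CY'+D)^{-1}\quad\text{for some }
\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\GL_{a+b}(M_{s-1}).
\end{equation}
\end{definition}

\begin{theorem}\label{t:main}
Let $\FF$ be an infinite field of any characteristic, and let $G$ be a finite de Jonqui\`eres group. Then
\[
\free{x_1,\dots,x_d}^G\cong\free{u_1,\dots,u_{|G|(d-1)+1}}.
\]
\end{theorem}

The free generators are written down in Proposition \ref{p:gen}. Linear actions are the case of a single block, a column, with $B=0$, $C=0$ and $D=1$.

\begin{corollary}\label{c:main}
Let $\FF$ be infinite and $G$ finite. Then $M^G$ is free of rank $|G|(d-1)+1$ in each of the following cases:
\begin{enumerate}
\item $G\subset\PGL_{d+1}(\FF)$ acts by projective transformations;
\item $G\subset\Aut\FF\langle x_1,\dots,x_d\rangle$ is triangular, or preserves the degree filtration for some choice of positive weights of the variables;
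\item $d=2$ and $G\subset\Aut\FF\langle x_1,x_2\rangle$.
\end{enumerate}
\end{corollary}

Let $\Gamma$ be the free group on $x_1,\dots,x_d$. Every automorphism of the group algebra $\FF\Gamma$ extends to $M$. Our second result solves the multiplicative Noether problem in $M$, with no condition on the group.

\begin{theorem}\label{t:mult}
Let $\FF$ be infinite, and let $G$ be any subgroup of $\Aut\FF\Gamma$. Then $M^G$ is a free skew field, of finite or countable rank. Moreover:
\begin{enumerate}
\item If $G$ is finite, the rank is $|G|(d-1)+1$.
\item If $G\subseteq\Aut\Gamma$, the rank is finite. It equals $m(\rho-1)+1$, where $\rho\le d$ is the rank of the subgroup $P\subseteq \Gamma$ of elements with finite $G$-orbit, and $m$ is the order of the image of $G$ in $\Aut P$.
\end{enumerate}
\end{theorem}

Both theorems use the following criterion, which holds for all finite groups of automorphisms.

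\begin{theorem}\label{t:crit}
Let $\FF$ be any field and $G$ any finite subgroup of $\Aut M$. Every generating set of the skew field $M^G$ has at least $|G|(d-1)+1$ elements, and a generating set of exactly this size generates $M^G$ freely.
\end{theorem}

Two questions are left open. We do not know whether Theorems \ref{t:main} and \ref{t:mult} hold over all finite fields; our proofs use the hypothesis on $\FF$ only through Lemma \ref{l:point}. We also do not know whether Corollary \ref{c:main}(3) extends to $d\ge3$.

\subsection{Reader's guide}

Section \ref{s:prelim} collects known facts. Theorem \ref{t:crit} is proved in Section \ref{s:crit}. Section \ref{s:dj} constructs the generators, proves Theorem \ref{t:main} and Corollary \ref{c:main}, and gives examples. Section \ref{s:mult} treats multiplicative actions.

\section{Preliminaries on free skew fields}\label{s:prelim}

Our general references are \cite{Coh95,Coh06}.

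\subsection{Specializations}\label{ss:spec}

Given elements $a_1,\dots,a_d$ of a skew field $\Delta$, there are a local subring $\cO\subseteq M$ containing the variables and a homomorphism $\eps\colon\cO\to\Delta$ with $\eps(x_j)=a_j$, whose kernel is the maximal ideal of $\cO$. We call $\eps$ a {\bf specialization}. A square matrix over $\cO$ is invertible over $\cO$ as soon as its image under $\eps$ is invertible.

Any subset of the variables freely generates a skew subfield of $M$. If $\Delta$ is such a subfield and $\eps$ fixes its variables, then $\Delta\subseteq\cO$ and $\eps$ is the identity on $\Delta$.

Elements $u_1,\dots,u_m$ of a skew field freely generate a skew subfield if every square matrix over $\FF\langle \xi_1,\dots,\xi_m\rangle$ that is invertible over $\free{\xi_1,\dots,\xi_m}$ is invertible at $u$ \cite[Theorem 4.4.1]{Coh95}. By Higman's linearization, it suffices to test pencils $A_0+\sum_iA_i\xi_i$ with $A_i$ over $\FF$.

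\subsection{Malcev--Neumann series}\label{ss:mn}

An {\bf order} on $\Gamma$ means a total order invariant under left and right multiplication. Free groups admit orders. For an order $o$, the formal sums $\sum_{w\in\Gamma}a_ww$ with well-ordered support form a skew field $\ser{\Gamma,o}$. The same construction works with coefficients in any skew field.

By Lewin's theorem \cite{Lew74}, $M$ is the universal skew field of fractions of $\FF\Gamma$, and the inclusion of $\FF\Gamma$ extends to an embedding $\iota_o\colon M\to\ser{\Gamma,o}$. We call $\iota_o(f)$ the {\bf expansion} of $f$. For a subgroup $H\subseteq\Gamma$, let $\cD(H)$ be the skew subfield of $M$ generated by $H$. By the same theorem, any basis of $H$ freely generates $\cD(H)$.

The units of $\FF\Gamma$ are the nonzero scalar multiples of group elements. Hence every $g\in\Aut\FF\Gamma$ has the form $g(w)=\chi_g(w)\bar g(w)$, with $\bar g\in\Aut\Gamma$ and a character $\chi_g\colon\Gamma\to\FF^*$.

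\subsection{Finite groups of automorphisms}\label{ss:gal}

An inner automorphism of finite order of a free skew field is trivial. If $G\subset\Aut M$ is finite, then $M$ has dimension $|G|$ over $M^G$ on both sides. See \cite[Section 3.3]{Coh95} and \cite[Section 3]{DV25}.

\subsection{Derivations}\label{ss:der}

For a skew field $R$ put $R^e=R\otimes R^{\rm op}$, and identify $R$-bimodules with left $R^e$-modules. Let $\Omega_R$ be the kernel of the multiplication $R\otimes R\to R$. The map
\[
\delta\colon R\to\Omega_R,\qquad \delta f=f\otimes1-1\otimes f,
\]
is the universal derivation. If $u_1,\dots,u_m$ generate $R$ as a skew field, then $\delta u_1,\dots,\delta u_m$ generate $\Omega_R$. The $M^e$-module $\Omega_M$ is free on $\delta x_1,\dots,\delta x_d$; see \cite[Section 5.8]{Coh95} or \cite[Chapter 10]{Sch85}. Thus there is an exact sequence
\begin{equation}\label{e:res}
0\to(M^e)^d\to M^e\to M\to0.
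\end{equation}
The ring $M^e$ embeds in a skew field, because the natural map $\ser{\Gamma,o}\otimes M^{\rm op}\to M^{\rm op}(\!(\Gamma,o)\!)$ is injective.

\section{Finite groups and the number of generators}\label{s:crit}

In this section $\FF$ is arbitrary. We begin with a known test for freeness (cf.\ \cite[Chapter 10]{Sch85}). The short proof adapts an argument of Mai, Speicher and Yin \cite{MSY18}.

\begin{lemma}\label{l:indep}
Let $u_1,\dots,u_m$ generate a skew field $K$. If $\delta u_1,\dots,\delta u_m$ are linearly independent over $K^e$, then $u_1,\dots,u_m$ generate $K$ freely.
\end{lemma}

\begin{proof}
Otherwise there is an $N\times N$ pencil $L=A_0+\sum_iA_i\xi_i$ that is invertible over the free skew field, with $L(u)$ singular. Take $N$ minimal. Choose a nonzero row $a$ and a nonzero column $b$ over $K$ with $aL(u)=0$ and $L(u)b=0$.

The entries of $a$ are linearly independent over $\FF$. If they were not, then after constant row operations on $L$ one entry of $a$ would vanish, so some $N-1$ rows of $L(u)$ would be left dependent. But these rows of $L$ contain an invertible submatrix of size $N-1$, which is invertible at $u$ by minimality. In the same way, the entries of $b$ are linearly independent over $\FF$. Now
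\[
0=\sum_{p,q}a_p\,\delta\big(L(u)_{pq}\big)\,b_q
=\sum_i\Big(\sum_{p,q}(A_i)_{pq}\,a_p\otimes b_q\Big)\cdot\delta u_i .
\]
Each inner sum vanishes by hypothesis, so $A_i=0$ for all $i\ge1$. Then $L(u)=A_0$ is invertible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
Put $K=M^G$ and $n=|G|$. Let $M^{(g)}$ be the bimodule $M$ with its right action twisted by $g\in G$. These bimodules are simple. They are pairwise nonisomorphic, since $G$ contains no nontrivial inner automorphism. Hence the bimodule map
\[
M\otimes_KM\to\bigoplus_{g\in G}M^{(g)},\qquad a\otimes b\mapsto(a\,g(b))_g,
\]
is onto. Both sides have left dimension $n$ over $M$, so it is an isomorphism. Twisting \eqref{e:res} by each $g$ and summing gives an exact sequence
\[
0\to(M^e)^{nd}\to(M^e)^n\to M\otimes_KM\to0.
\]
Since $M^e$ is a free right $K^e$-module, the sequence defining $\Omega_K$ also gives
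\[
0\to M^e\otimes_{K^e}\Omega_K\to M^e\to M\otimes_KM\to0.
\]
By Schanuel's lemma, $(M^e\otimes_{K^e}\Omega_K)\oplus(M^e)^n\cong(M^e)^{nd+1}$. Thus, for a skew field $Q\supseteq M^e$,
\[
\dim_Q\,Q\otimes_{K^e}\Omega_K=n(d-1)+1.
\]

If $u_1,\dots,u_m$ generate $K$, then the $\delta u_i$ define a surjection $(K^e)^m\to\Omega_K$. Hence $m\ge n(d-1)+1$. In the case of equality, the induced map $Q^m\to Q\otimes_{K^e}\Omega_K$ is bijective. As $(K^e)^m\subseteq Q^m$, the original surjection is then injective, and Lemma \ref{l:indep} applies.
\end{proof}

\section{De Jonqui\`eres groups and their invariants}\label{s:dj}

Throughout this section $G$ is a finite de Jonqui\`eres group of order $n$. Each $M_s$ is $G$-stable. For every $g\in G$ and every block $Y$ we fix a formula \eqref{e:dj} and write
\[
Z_{g,Y}=CY'+D
\]
for its denominator.

\subsection{Free generators}

As in \cite[Section 3]{DV25}, we let $M$ act on itself, viewed as a right vector space over $M^G$. The new ingredient is the basis. It consists of the conjugates of a function with a pole along a hyperplane that is moved by every $g\neq1$. In this basis, one column of the matrix of each variable determines all the others. A similar parametrization of representations of Kronecker quivers appears in \cite{Sch01}.

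\begin{proposition}\label{p:gen}
Let $\FF$ be any field. Let $y_1,\dots,y_m$ be the variables of some layer $s_0$, and let
\[
\ell=\lambda_0+\lambda_1y_1+\dots+\lambda_my_m,\qquad \lambda_j\in M_{s_0-1},\quad\lambda_1\ne0.
\]
Suppose there is a specialization $\eps\colon\cO\to\Delta$ of $M$ such that:
\begin{enumerate}
\item[(a)] $g(\ell)\in\cO$ for all $g\in G$, $\eps(\ell)=0$, and $\eps(g(\ell))\neq0$ for $g\ne1$;
\item[(b)] for all $g,h\in G$ and all blocks $Y$, the matrix $h(Z_{g,Y})$ has entries in $\cO$, and $\eps(Z_{g,Y})$ is invertible.
\end{enumerate}
Put $z=\ell^{-1}$. Then $(g(z))_{g\in G}$ is a right basis of $M$ over $M^G$. Define invariants $t$ and $c_{x,g}$ by
\begin{equation}\label{e:gens}
t=\sum_{g\in G}g(z),\qquad xz=\sum_{g\in G}g(z)\,c_{x,g},
\end{equation}
where $x$ runs over the variables other than $y_1$. These $n(d-1)+1$ elements freely generate $M^G$.
\end{proposition}

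\begin{proof}
Write $K=M^G$. Let $(Z_g)_{g\in G}$ be either the family $(Z_{g,Y})_g$ for a fixed $a\times b$ block $Y$, or the constant family $Z_g=1$ with $b=1$. We claim that the $nb$ columns of the matrices
\[
V_g=g^{-1}(Z_gz),\qquad g\in G,
\]
are right linearly independent over $K$.

Consider the block matrix $W=(h(V_g))_{h,g\in G}$. The $(h,g)$ block of $W\ell$ is
\[
hg^{-1}(Z_g)\cdot\big(hg^{-1}(\ell)\big)^{-1}\ell .
\]
By (a) and (b), it has entries in $\cO$. Its image under $\eps$ is zero for $h\ne g$, and is the invertible matrix $\eps(Z_g)$ for $h=g$. Hence $W$ is invertible. If $\sum_gV_gc_g=0$ with $c_g\in K^b$, then applying every $h\in G$ gives $W(c_g)_g=0$. This proves the claim.

The case $Z_g=1$ shows that $(g(z))_g$ is a basis of $M$ over $K$. In particular $t\ne0$. Let $K_0\subseteq K$ be the skew subfield generated by $t$ and the $c_{x,g}$, and put
\[
E=\sum_{g\in G}g(z)K_0,\qquad R=\{f\in M\colon fE\subseteq E\}.
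\]
Then $E$ is a $G$-stable right $K_0$-space of dimension $n$, and it contains $1=\sum_gg(z)t^{-1}$. Left multiplication by a nonzero element of $R$ is an injective $K_0$-linear endomorphism of $E$, hence bijective. So $R$ is a skew subfield of $M$.

We show by induction on $s$ that $M_s\subseteq R$. This is clear for $s=0$. Assume that $M_{s-1}\subseteq R$. Then $xz\in E$ for every variable $x$ in layer $s$. For $x\neq y_1$ this is \eqref{e:gens}. For $x=y_1$ we have $s=s_0$, and it follows from
\[
y_1z=\lambda_1^{-1}\Big(1-\lambda_0z-\sum_{j\ge2}\lambda_jy_jz\Big).
\]
Let $Y$ be an $a\times b$ block in layer $s$, and let $g\in G$. In the notation of \eqref{e:dj}, the matrices $Z_{g,Y}z=(CY'+D)z$ and $(AY'+B)z$ therefore have entries in $E$. So do their images under $g^{-1}$, which are $V_g$ and $YV_g$. By the claim, the columns of the matrices $V_g$, $g\in G$, form a $K_0$-basis of $E^b$. Hence $YE^b\subseteq E^a$, which means that all entries of $Y$ lie in $R$. This completes the induction.

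Thus $R=M$, and $1\in E$ gives $E=M$. For $c\in K$, expanding $zc\in E$ in the basis $(g(z))_g$ shows that $c\in K_0$. So the $n(d-1)+1$ elements in \eqref{e:gens} generate $K$. They do so freely by Theorem \ref{t:crit}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

By Proposition \ref{p:gen}, it is enough to prove the following lemma.

\begin{lemma}\label{l:point}
Let $\FF$ be infinite, let $y_1,\dots,y_m$ be the variables of the last layer, and put $\Delta=M_{r-1}$. There are $\eta_1,\dots,\eta_m\in\Delta\setminus\{0\}$ and $\lambda_1,\dots,\lambda_m\in\Delta$, with $\lambda_1\neq0$, for which conditions {\rm(a)} and {\rm(b)} hold with
\[
\ell=\sum_j\lambda_j(y_j-\eta_j)
\]
and the specialization $\eps$ that fixes $\Delta$ and sends $y_j$ to $\eta_j$.
\end{lemma}

\begin{proof}
Call $U\subseteq\Delta^m$ \emph{large} if it is nonempty and every affine $\FF$-line that meets $U$ has all but finitely many of its points in $U$. Since $\FF$ is infinite, the intersection of two large sets is large: to see that it is nonempty, take a line meeting both. Each set $\{\eta\colon\eta_j\ne0\}$ is large. For a block $Y$ of the last layer, let $\eta_Y$ be the matrix obtained from $Y$ by substituting $\eta$.

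For $g\in G$ and such a block $Y$, the set of $\eta$ with $C\eta_{Y'}+D$ invertible is large. To see that it is nonempty, note that the columns of $C$ and $D$ together span $\Delta^b$. Extend a maximal independent set of columns of $D$ to a basis by using columns of $C$. Adding these columns of $C$, one each, to the remaining columns of $D$ gives an invertible matrix of the required form. Next, a matrix $Z_0+\mu Z_1$ with $Z_0$ invertible is singular for only finitely many $\mu\in\FF$, because eigenvectors of $Z_0^{-1}Z_1$ for distinct central eigenvalues are independent.

For $g\ne1$, let $U_g$ be the set of $\eta$ for which the equation
\begin{equation}\label{e:fix}
A\eta_{Y'}+B=g(\eta_Y)(C\eta_{Y'}+D)
\end{equation}
fails for some block $Y$ of the last layer. On an $\FF$-line both sides are polynomial in the parameter. So $U_g$ is large provided that it is nonempty.

Suppose that $U_g$ is empty, and fix $Y$. Replacing $\eta$ by $\mu\eta$ in \eqref{e:fix} and comparing powers of $\mu\in\FF$, we get
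\[
B=0,\qquad A\eta_{Y'}=g(\eta_Y)D,\qquad g(\eta_Y)C\eta_{Y'}=0
\]
for all $\eta$. Then $A$ and $D$ are invertible, and the second equation forces $Y'=Y$. Taking matrix units for $\eta_Y$ gives $C=0$, $A=\alpha I$ and $D=\alpha I$ for some nonzero $\alpha\in\Delta$. The second equation now says that $g$ is conjugation by $\alpha$ on $\Delta$, and \eqref{e:dj} says that $g(Y)=\alpha Y\alpha^{-1}$. Thus $g$ is an inner automorphism of finite order of the free skew field generated by $\Delta$ and the entries of $Y$. It is therefore trivial on this skew field. As $Y$ was arbitrary, $g=1$, a contradiction.

Choose $\eta$ in the intersection of all these large sets. Every $\eps(Z_{g,Y})$ is then invertible; for blocks in the lower layers this is automatic, as $\eps$ fixes $\Delta$. By \eqref{e:dj}, all $h(y_j)$ with $h\in G$ lie in $\cO$. This gives (b). For $g\neq1$, the elements
\[
v_{g,j}=\eps(g(y_j))-g(\eta_j),\qquad j=1,\dots,m,
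\]
are not all zero, since $\eta\in U_g$. We have $\eps(\ell)=0$ and $\eps(g(\ell))=\sum_jg(\lambda_j)v_{g,j}$. The latter vanishes only on a proper $\FF$-subspace of the tuples $\lambda\in\Delta^m$. These subspaces, together with $\{\lambda_1=0\}$, cannot cover $\Delta^m$. Any $\lambda$ outside them satisfies (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
(1) A projective action is \eqref{e:dj} for the single block $(x_1,\dots,x_d)^{\rm t}$.

(2) A triangular automorphism has the form $g(x_j)=\alpha_jx_j+f_j(x_1,\dots,x_{j-1})$ with $\alpha_j\in\FF^*$, so we put one variable in each layer. For a weighted degree, let each layer consist of one column $Y$ containing all variables of a given weight, and order the layers by weight. Then $g(Y)=AY+B$, where $A$ is constant and $B$ involves only variables of smaller weight. Since $g$ has finite order, $A$ is invertible.

(3) The group $\Aut\FF\langle x_1,x_2\rangle$ is the amalgamated product of its affine and triangular subgroups \cite[Section 6.10]{Coh06}. A finite subgroup of an amalgam is conjugate into one of the factors \cite[Section I.4.3]{Ser80}, so (2) applies.
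\end{proof}

\begin{example}
Let $S_2$ interchange $x$ and $y$. Over any field we may take $\ell=x$ and the specialization $(x,y)\mapsto(0,1)$. The free generators of $\free{x,y}^{S_2}$ are then $x^{-1}+y^{-1}$ and the two entries of
\[
\begin{pmatrix}x^{-1}&y^{-1}\\y^{-1}&x^{-1}\end{pmatrix}^{-1}
\begin{pmatrix}yx^{-1}\\xy^{-1}\end{pmatrix}.
\]
\end{example}

\begin{example}\label{ex:heis}
Let $m=d+1$, and let $\FF$ be an infinite field containing a primitive $m$-th root of unity $\zeta$. Put $x_0=x_m=1$ and define
\[
\sigma(x_j)=\zeta^jx_j,\qquad\tau(x_j)=x_{j+1}x_1^{-1}\qquad(1\le j\le d).
\]
These automorphisms generate a group $G\cong\Z_m\times\Z_m$, whose action is both projective and multiplicative. By Corollary \ref{c:main}, $M^G$ is free of rank $m^2(m-2)+1$.

However, $M$ has no $G$-equivariant embedding into a free skew field with an affine action of $G$. Indeed, $q=x_1$ satisfies
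\[
\sigma(q)=\zeta q,\qquad\tau^{m-1}(q)\cdots\tau(q)\,q=1.
\]
An affine action of $G$ has a fixed point and can be diagonalized. It then acts on Malcev--Neumann series by scaling each term. If $\alpha w$ is the lowest term of the image of $q$, then the second relation gives $w^m=1$, so $w=1$. The first relation then gives $\alpha=\zeta\alpha$, which is impossible.
\end{example}

\section{The multiplicative case}\label{s:mult}

We prove Theorem \ref{t:mult} by showing that every multiplicative action has the same invariants as a finite group acting on $\cD(H)$, for a suitable subgroup $H\subseteq\Gamma$. The rank of $H$ may be infinite, so we first treat finite groups in that generality. The field $\FF$ is infinite.

\subsection{Finite groups}

\begin{proposition}\label{p:graph}
Let $P$ be a subgroup of $\Gamma$ of finite rank, let $\bar G\subset\Aut P$ be finite, and let $H\subseteq P$ be a $\bar G$-stable subgroup. Let $G\subset\Aut\FF H$ be a finite group such that $\bar g$ is the restriction of an element of $\bar G$ for every $g\in G$. Then $\cD(H)^G$ is free. If $H$ has finite rank $\rho$, then $\cD(H)^G$ has rank $|G|(\rho-1)+1$.
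\end{proposition}

\begin{proof}
We may assume that $H\ne1$. We use the standard realization of $\bar G$ on a graph. The finitely generated virtually free group $P\rtimes\bar G$ acts on a locally finite tree, without inversions and with finite stabilizers \cite{KPS73}. The finite group $\bar G$ fixes a vertex, and $H$ acts freely. The quotient of the tree by $H$ is thus a connected locally finite graph with a base vertex and fundamental group $H$. Each $\bar g$ is induced by an automorphism of this graph that fixes the base vertex. We choose one and denote it also by $\bar g$.

Subdivide every edge. Then each edge joins vertices whose distances from the base vertex differ by one, and we orient it away from the base vertex. For every other vertex $v$, select one edge ending at $v$. The selected edges form a spanning tree. Let $p_v$ be the path in this tree from the base vertex to $v$; it is a geodesic. For an edge $e$ from $u$ to $v$ put $y_e=p_u\,e\,p_v^{-1}\in H$. Then $y_e=1$ for the selected edges, and the remaining $y_e$ form a basis of $H$.

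Let the block $Y_v$ be the column of those basis elements $y_e$ for which $e$ ends at $v$. Group the blocks into layers according to the distance of $v$ from the base vertex, and discard empty blocks and layers. Each layer is finite. Let $M_s$ be generated by the first $s$ layers.

For $g\in G$ put $q_v=\bar g(p_v)p_{\bar gv}^{-1}\in H$. For an edge $e$ from $u$ to $v$ we have
\begin{equation}\label{e:edge}
g(y_e)\,q_v=\chi_g(y_e)\,q_u\,y_{\bar ge}.
\end{equation}
Suppose that $Y_v$ lies in layer $s$. The loop $q_u$ only visits vertices that are closer to the base vertex than $v$, so $q_u\in M_{s-1}$. Taken over all edges ending at $v$, the equations \eqref{e:edge} therefore read
\[
\begin{pmatrix}g(Y_v)\\1\end{pmatrix}q_v=T\begin{pmatrix}Y_{\bar gv}\\1\end{pmatrix}
\]
for an invertible monomial matrix $T$ over $M_{s-1}$. This is \eqref{e:dj}, with $Z_{g,Y_v}=q_v$. If $H$ has finite rank, Theorem \ref{t:main} finishes the proof.

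Otherwise choose $s_0$ such that $G$ acts faithfully on $M_{s_0}$, and take $\eta$ and $\ell$ from Lemma \ref{l:point} applied to $M_{s_0}$. For $s\ge s_0$, specialize $M_s$ by fixing $M_{s_0-1}$, sending layer $s_0$ to $\eta$, and sending all later variables to $1$. No variable is sent to $0$, so all elements of $H\cap M_s$ that are words in the first $s$ layers are units of $\cO$. This gives condition (b). The values of the elements $g(\ell)$ do not depend on $s$, so (a) holds as well.

Proposition \ref{p:gen} thus applies to every $M_s$, $s\geq s_0$, with the same $z$. The resulting free generating sets \eqref{e:gens} of the skew fields $M_s^G$ increase with $s$. Their union freely generates $\bigcup_sM_s^G=\cD(H)^G$.
\end{proof}

\subsection{Supports of invariant functions}

An infinite group $G$ need not preserve any order on $\Gamma$. The next lemma gets around this by showing that a rational function has only finitely many expansions.

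\begin{lemma}\label{l:per}
Let $G\subseteq\Aut\FF\Gamma$ and $f\in M^G$. For every order $o$, each element in the support of $\iota_o(f)$ has a finite orbit under $\{\bar g\colon g\in G\}$.
\end{lemma}

\begin{proof}
The orders on $\Gamma$ form a closed, hence compact, subset of $\{0,1\}^{\Gamma\times\Gamma}$. For a nonempty set $U$ of orders, write $v\le_Uw$ if $v\le w$ in every order of $U$. This is a partial order invariant under multiplication. Call $S\subseteq\Gamma$ \emph{$U$-well-ordered} if every infinite sequence in $S$ has an infinite $\le_U$-nondecreasing subsequence. This property persists when $U$ shrinks. It is preserved by finite unions and by products of two sets. By Higman's theorem \cite{Hig52}, it also passes from a set of elements $\ge_U1$ to the monoid they generate.

We claim that for every $f\in M$ and every order $o$ there is an open neighborhood $U$ of $o$ such that the formal sum $\iota_{o'}(f)$ is the same for all $o'\in U$ and has $U$-well-ordered support.

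For fixed $o$, the elements $f$ with this property form a ring containing $\FF\Gamma$. It remains to invert a nonzero such $f$. The support of $\iota_o(f)$ has finitely many $\le_U$-minimal elements, and every element of the support lies above one of them. Let $w$ be the least of them in the order $o$. Shrink $U$ so that $w$ is the least of them in every order of $U$. Then $\iota_o(f)=\alpha w(1-\phi)$, where $\alpha\in\FF^*$ and the support of $\phi$ is $U$-well-ordered and consists of elements $>_U1$. For every $o'\in U$ we get
\[
\iota_{o'}(f^{-1})=\Big(\sum_{j\ge0}\phi^j\Big)\alpha^{-1}w^{-1}.
\]
This sum does not depend on $o'$ and has $U$-well-ordered support. The claim follows. By compactness, each $f\in M$ has only finitely many distinct expansions.

An element $g\in G$ acts termwise on formal sums and maps $\ser{\Gamma,o}$ isomorphically onto $\ser{\Gamma,\bar go}$. Moreover $g\circ\iota_o=\iota_{\bar go}\circ g$, since both sides agree on $\FF\Gamma$. So $G$ permutes the expansions of $f\in M^G$. Fix one expansion. Let $S$ be its support, let $G_1\subseteq G$ be its stabilizer, and let $U$ be the set of all orders that produce it.

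The subgroup $G_1$ has finite index, and it preserves $S$, $U$ and $\le_U$. By the claim $U$ is closed, so it is a finite union of neighborhoods as in the claim. Passing to subsequences finitely many times shows that $S$ is $U$-well-ordered. If an element of $S$ had an infinite $G_1$-orbit, this orbit would contain some $w$ with $w<_U\bar g(w)$ and $g\in G_1$. Then
\[
w>_U\bar g^{-1}(w)>_U\bar g^{-2}(w)>_U\cdots
\]
would be an infinite decreasing sequence in $S$, which is impossible.
\end{proof}

\begin{lemma}\label{l:supp}
Let $H$ be a subgroup of $\Gamma$, and let $f\in M$ have an expansion supported in $H$. Then $f\in\cD(H)$ in each of the following cases:
\begin{enumerate}
\item $H$ contains a normal subgroup $N$ of $\Gamma$ with $\Gamma/N$ finite or abelian;
\item $H$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the order $o$ in question, and identify elements of $M$ with their expansions.

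(1) The ring $\sum_{w\in\Gamma}\cD(N)w$ is a crossed product of the skew field $\cD(N)$ by $\Gamma/N$, since different cosets have disjoint supports. It is therefore a noetherian domain, and $M$ is its Ore skew field of fractions. Write $fb=a$ with $a,b$ in this ring and $b\neq0$. Choose a coset $Hw$ meeting the support of $b$, and let $a',b'\in\cD(H)w$ be the parts of $a,b$ supported on it. As $f$ is supported in $H$, we have $fb'=a'$. Hence $f=a'b'^{-1}\in\cD(H)$.

(2) By M.~Hall's theorem \cite{Hal49}, $H$ is a free factor of a subgroup of finite index in $\Gamma$. By (1) we may replace $\Gamma$ by that subgroup. So assume that $H$ is generated by $x_1,\dots,x_\rho$.

Grade the bimodule $\FF\Gamma\otimes\FF\Gamma$ by $\Gamma$, giving $u\otimes v$ the degree $uv$. Let $\mathcal B$ consist of the formal sums of homogeneous elements whose degrees form a well-ordered set. It is a bimodule over $\ser{\Gamma,o}$, and the natural map $M\otimes M\to\mathcal B$ is an injective homomorphism of $M$-bimodules.

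Let $\partial_j\colon\FF\Gamma\to\FF\Gamma\otimes\FF\Gamma$ be the derivation with $\partial_jx_j=1\otimes x_j$ and $\partial_jx_i=0$ for $i\ne j$. It preserves degrees, so it extends termwise to a derivation $\ser{\Gamma,o}\to\mathcal B$. For $j>\rho$ it vanishes on $H$, and hence $\partial_jf=0$.

Write $\delta f=\sum_j\phi_j\cdot\delta x_j$ with $\phi_j\in M^e$. Then $\partial_jf=\phi_j\cdot(1\otimes x_j)$, so $\phi_j=0$ for $j>\rho$. The elements $\delta x_1,\dots,\delta x_\rho$ vanish in $M\otimes_{\cD(H)}M$. Hence $f\otimes1=1\otimes f$ there, and this forces $f\in\cD(H)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:mult}}

Let $P\subseteq\Gamma$ be the subgroup of elements with finite orbit under $\{\bar g\colon g\in G\}$. It is the directed union of the fixed subgroups in $\Gamma$ of the subgroups of finite index in $G$. The fixed subgroup of any set of automorphisms of $\Gamma$ has rank at most $d$ \cite{DVe96}, and an ascending chain of subgroups of bounded rank in a free group stabilizes \cite{Tak51}. So $P$ is itself one of these fixed subgroups. In particular, $P$ has rank $\rho\le d$, and the image $\bar G$ of $G$ in $\Aut P$ is finite.

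Let $G_0$ be the kernel of $G\to\bar G$, and put
\[
H=\{w\in P\colon\chi_g(w)=1\text{ for all }g\in G_0\}.
\]
This subgroup contains $[P,P]$. It is $\bar G$-stable because $G_0$ is normal in $G$.

Let $f\in M^G$. By Lemmas \ref{l:per} and \ref{l:supp}(2), $f\in\cD(P)$. The group $G_0$ acts on series supported in $P$ by scaling each term, and it fixes $f$. So the expansion of $f$ is supported in $H$. Lemma \ref{l:supp}(1), applied in the free group $P$, gives $f\in\cD(H)$. Therefore
\[
M^G=\cD(H)^G.
\]
Since $G_0$ acts trivially on $\FF H$, the image of $G$ in $\Aut\FF H$ is finite. Proposition \ref{p:graph} now shows that $M^G$ is free, and its proof gives a finite or countable set of free generators.

If $G\subseteq\Aut\Gamma$, then $H=P$, and the rank formula in Proposition \ref{p:graph} gives (2). If $G$ is finite, that proposition applies directly with $H=P=\Gamma$ and gives (1). \qed

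\begin{example}
Let $G\cong\Z$ be generated by $(x,y)\mapsto(x,yx)$. A reduced word has a finite orbit exactly when its letters $y^{\pm1}$ form a sequence $y,y^{-1},\dots,y,y^{-1}$, possibly empty. Such a word is fixed. Hence $P=\langle x,yxy^{-1}\rangle$, and the rational functions satisfying $f(x,yx)=f(x,y)$ form the free skew field on $x$ and $yxy^{-1}$.
\end{example}

\end{document}
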